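# A short proof that approximately submodular functions can be linearly far from submodular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chierichetti, Dasgupta and Kumar proved that a set function on $n$ elements that violates each submodular inequality by at most $1$ is within $O(n^2)$ of a submodular function, and can be $\Omega(\sqrt n)$ away from every submodular function. Almost all the work is in the lower bound. We replace that argument by a half-page proof, which also improves the bound to $\lfloor n/2\rfloor/4$ for every $n$. The example is a quadratic function with coefficient $+1$ on a matching and $-1$ on all other pairs. We also reprove the upper bound and show that our example is exactly extremal among quadratic functions.

## 1. Known and new results

For $f:2^{[n]}\to\mathbb R$ and $A,B\subseteq[n]$, put
$$\Delta f(A,B)=f(A\cup B)+f(A\cap B)-f(A)-f(B).$$
The function $f$ is *submodular* if $\Delta f(A,B)\le0$ for all $A,B$. It is *$\varepsilon$-approximately submodular* if $\Delta f(A,B)\le\varepsilon$ for all $A,B$. This is the strongest of the three notions in [1], where it is called approximate $\mathcal C^{\mathrm{full}}$-submodularity. Write
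$$\|u\|=\max_{S\subseteq[n]}|u(S)|,\qquad \operatorname{dist}(f)=\inf\{\|f-g\|: g\text{ submodular}\}.$$
We abbreviate $S\cup\{x\}$ to $S+x$. A *square* is a pair $(S+x,S+y)$ with $x,y\notin S$ and $x\ne y$.

**Previous results.** Kalton and Roberts [2] showed that approximately modular functions are within a constant of modular ones, independently of $n$. The main theorem of Chierichetti, Dasgupta and Kumar [1] says that for submodularity the worst-case distance grows polynomially. It has two parts.

* **(U)** [1, Theorem 3]. If $\varepsilon\ge0$ and $\Delta f\le\varepsilon$ on all squares, then $\operatorname{dist}(f)\le\frac{\varepsilon}{8}\lfloor n^2/2\rfloor$.
* **(L)** [1, Lemma 11 and Theorem 12]. For $m\ge1$ and $n=m(m+3)/2$, there is a $1$-approximately submodular $f$ with $\operatorname{dist}(f)\ge m/4>\sqrt{n/8}-3/8$.

They also prove a lower bound of $(n-1)/8$ for odd $n$ under a weaker requirement, namely that $\Delta f(A,B)\le1$ only when $|A\setminus B|=1$ or $|B\setminus A|=1$ [1, Theorem 13]. I know of no later improvement of (L), and of no other proof of it.

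The proof of (U) in [1] is short. The proof of (L) first establishes a weighted inequality for general block functions and specializes it to blocks of sizes $2,3,\dots,m+1$. It then defines a function piecewise, with exponentially negative values outside a "backbone" family, and verifies approximate submodularity by cases.

**What is new.** We give a much shorter proof of a stronger statement.

> **Theorem 1.** For every $n\ge1$ there is a $1$-approximately submodular function $f:2^{[n]}\to\mathbb Z$ with
> $$\operatorname{dist}(f)\ge\frac14\left\lfloor\frac n2\right\rfloor .$$

This contains (L), including its constant, because $n=m(m+3)/2\ge2m$. It also contains [1, Theorem 13], with the same constant and with all the approximate submodular inequalities enforced.

Section 2 proves Theorem 1. Section 3 proves (U), so that the whole main theorem of [1] is covered, and shows that Theorem 1 is optimal for quadratic functions. No outside result is used.

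## 2. The lower bound

Given real weights $w_{xy}=w_{yx}$ on the two-element subsets of $[n]$, let
$$q_w(S)=\sum_{\{x,y\}\subseteq S}w_{xy}.$$
Then
$$\Delta q_w(A,B)=\sum_{x\in A\setminus B}\ \sum_{y\in B\setminus A}w_{xy}.\tag{1}$$
Indeed, a pair contained in $A$ or in $B$ cancels. Every other pair in $A\cup B$ joins $A\setminus B$ to $B\setminus A$ and is counted once.

**Proof of Theorem 1.** Let $k=\lfloor n/2\rfloor$. Fix disjoint pairs $\{x_1,y_1\},\dots,\{x_k,y_k\}$ in $[n]$ and call them *couples*. Give the couples weight $+1$ and all other pairs weight $-1$, and let $f=q_w$.

*The function $f$ is $1$-approximately submodular.* Suppose exactly $t$ couples join $A\setminus B$ to $B\setminus A$. The couples are disjoint, so each of these two sets has at least $t$ elements. By (1),
$$\Delta f(A,B)=2t-|A\setminus B|\,|B\setminus A|\le 2t-t^2\le1 .$$

*The function $f$ is far from submodular.* Let $g$ be submodular and put $u=g-f$. If $S$ is disjoint from the $j$th couple, then on the square $(S+x_j,S+y_j)$ we have $\Delta f=1$ and $\Delta g\le0$. Hence
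$$\frac{u(S+x_j)+u(S+y_j)}2\ \ge\ \frac{u(S)+u(S+x_j+y_j)}2+\frac12 .\tag{2}$$

For $0\le j\le k$, form a random set $R_j$ by tossing an independent fair coin for each couple:

* from each of the first $j$ couples, take one element or the other;
* from each remaining couple, take both elements or neither.

Use the same coins for all $j$. Then $R_j$ and $R_{j-1}$ agree outside the $j$th couple, and their common part $S$ outside that couple is independent of the $j$th coin. Averaging (2) over $S$ gives
$$\mathbb E\,u(R_j)\ge\mathbb E\,u(R_{j-1})+\tfrac12\qquad(1\le j\le k).$$
Summing over $j$,
$$2\|g-f\|\ \ge\ \mathbb E\,u(R_k)-\mathbb E\,u(R_0)\ \ge\ \frac k2 .\qquad\blacksquare$$

**Remark.** Adding an element to a set lowers $f$ by at most $n-1$. So $f(S)+n|S|$ is increasing, nonnegative and zero at $\varnothing$. Adding $n|S|$ changes neither $\Delta f$ nor $\operatorname{dist}(f)$. Theorem 1 therefore also holds for normalized, nonnegative, monotone functions.

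## 3. The upper bound, and sharpness of the example

The following lemma is the correction argument of [1], written with weights so that it also determines the exact distance of our example. For symmetric weights $c_{xy}\ge0$, let
$$\operatorname{cut}_c(S)=\sum_{x\in S}\sum_{y\notin S}c_{xy}.$$

**Lemma 2.** If $\Delta f(S+x,S+y)\le c_{xy}$ for every square, then $\operatorname{dist}(f)\le\frac14\|\operatorname{cut}_c\|$.

*Proof.* Given $A$ and $B$, choose chains
$$A\cap B=A_0\subset\dots\subset A_a=A,\qquad A\cap B=B_0\subset\dots\subset B_b=B$$
that add one element at a time. Telescoping in both indices gives
$$\Delta f(A,B)=\sum_{i=1}^a\sum_{j=1}^b\Delta f(A_i\cup B_{j-1},\,A_{i-1}\cup B_j)\le\sum_{x\in A\setminus B}\ \sum_{y\in B\setminus A}c_{xy}.$$
By (1), the right side is $\Delta q_c(A,B)$, so $f-q_c$ is submodular. The function
$$q_c(S)+\tfrac12\operatorname{cut}_c(S)=\tfrac12\sum_{x\in S}\sum_{y\ne x}c_{xy}$$
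is additive in $S$, and adding an additive function or a constant does not change $\Delta$. Therefore
$$g=f+\tfrac12\operatorname{cut}_c-\tfrac14\|\operatorname{cut}_c\|$$
is submodular. Since $0\le\operatorname{cut}_c\le\|\operatorname{cut}_c\|$, we have $\|g-f\|\le\frac14\|\operatorname{cut}_c\|$. $\blacksquare$

**Proof of (U).** Take all $c_{xy}=\varepsilon$. Then $\operatorname{cut}_c(S)=\varepsilon|S|(n-|S|)$, so Lemma 2 gives
$$\operatorname{dist}(f)\le\frac\varepsilon4\left\lfloor\frac{n^2}4\right\rfloor=\frac\varepsilon8\left\lfloor\frac{n^2}2\right\rfloor .$$
As in [1], each value of the approximant $g$ is computed from one value of $f$. $\blacksquare$

Call $f$ *quadratic* if $f(S)=\alpha+\sum_{x\in S}\beta_x+q_w(S)$ for some real coefficients.

**Corollary 3.** Every quadratic $1$-approximately submodular function $f:2^{[n]}\to\mathbb R$ satisfies $\operatorname{dist}(f)\le\frac14\lfloor n/2\rfloor$. In particular, the function in Section 2 has distance exactly $\frac14\lfloor n/2\rfloor$.

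*Proof.* Put $c_{xy}=\max(w_{xy},0)$. By (1), these weights satisfy the hypothesis of Lemma 2. Fix $x$, and take $A=\{x\}$ and $B=\{y\ne x:w_{xy}>0\}$. Then (1) gives
$$\sum_{y\ne x}c_{xy}=\Delta f(A,B)\le1.$$
One side of every cut has at most $\lfloor n/2\rfloor$ elements, so $\|\operatorname{cut}_c\|\le\lfloor n/2\rfloor$. Now apply Lemma 2. $\blacksquare$

## 4. Concluding remarks

Let $D(n)$ be the supremum of $\operatorname{dist}(f)$ over all $1$-approximately submodular functions on $2^{[n]}$. We have proved
$$\frac14\left\lfloor\frac n2\right\rfloor\le D(n)\le\frac14\left\lfloor\frac{n^2}4\right\rfloor .$$
The order of growth of $D(n)$, asked for in [1], is not settled here. By Corollary 3, any better lower bound needs a function that is not quadratic.

The individual tools are familiar. Changing a product distribution one factor at a time is the standard hybrid argument, and [1, Lemma 7] also averages over one block at a time. Adding a concave function of $|S|$ to create submodular slack is used in [3] and in the upper bound of [1]. Related terms appear in the testing lower bound of [4], which concerns Hamming distance. The new ingredient is the signed matching. Violations on $t$ couples cannot accumulate in a single inequality, because they come with at least $t^2-t$ negative pairs. They do accumulate along the sequence $R_0,\dots,R_k$.
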